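# Optimal organization of social networks for the identification of acquaintances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest probability with which two strangers can discover a common acquaintance in a short conversation. For a broad class of networks with $N$ people, $n$ acquaintances per person and $H$ social dimensions, we prove that it is asymptotically $(n^2/N)\,HL/(HL+1)$, where $L$ is an explicit integer. The bound holds for every conversational strategy and is attained when ties occupy a few discrete layers. We also solve the correlated hierarchical model of Motter, Nishikawa, and Lai in the limit of large size. Correlation between ties and social positions is necessary for identification, but correlation between different hierarchies is not.

---

Everyday experience carries information about the structure of society on scales that no individual can observe. One such experience is that strangers often discover a mutual acquaintance after mentioning only a few names. In this paper we determine how probable this can be, and which networks make it most probable.

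The question belongs to the study of the *small-world phenomenon* [1,2]. A small number of random ties suffices for short chains of acquaintances to *exist* [3]. For people to *find* these chains, ties must also reflect social position, as shown by Kleinberg [4] and by Watts, Dodds, and Newman [5]. That work and its successors [6,7] count the steps needed to forward a message. In an introduction, the chain has length two and the scarce resource is conversation. Two random people among $N$, with $n\ll\sqrt N$ acquaintances each, share about $n^2/N$ acquaintances on average. The problem is how much of this overlap they can detect.

This problem was posed by Motter, Nishikawa, and Lai (MNL) [8]. In their model, a parameter $\alpha$ correlates ties with positions, and a parameter $\beta$ correlates a person's positions in two hierarchies. They found numerically that identification is most probable between the random and regular limits. For one hierarchy and up to two steps, they also derived an approximate formula that scales as $1/N$. They concluded that both correlations are essential. Later studies examined the effect of correlated social dimensions on diffusion [9] and on the inference of tie preferences [10]. The related problem of set disjointness has been studied for worst-case independent inputs [11]. To our knowledge, neither the optimal identification probability nor the phase diagram of the MNL model has been obtained.

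Our main result is the following. Let $n=N^{\nu+o(1)}$ and let the conversation last $m=N^{\mu+o(1)}\ge2$ steps, where $0\le\mu<\nu<1/2$. Then

$$
\max P=\bigl(1+o(1)\bigr)\,\frac{n^2}{N}\,\frac{HL}{HL+1},
\qquad L=\left\lceil\frac{1-2\nu}{\nu-\mu}\right\rceil, \tag{1}
$$

provided that the ratio defining $L$ is not an integer. The maximum is over all networks with $H$ social dimensions, as defined below, and over all ways of conducting the conversation. We also show that the MNL model falls short of this value for every fixed $\alpha$ and $\beta$.

*Network Model* – We use the hierarchies of Refs. [5,8], with arbitrary distributions in place of exponential ones. Each of the $H$ hierarchies is a copy of one tree with $l$ levels and branching ratio $b\ge2$. Both $H$ and $b$ are fixed. The lowest groups, or *leaves*, hold $g$ people on average, so that $N=gb^{l-1}$.

The distance $d(x,x')$ is the lowest level at which the leaves $x$ and $x'$ lie in one group. Thus $d(x,x)=1$ and $d(x,x'')\le\max\{d(x,x'),d(x',x'')\}$. A group at level $k$ has average size $s_k=gb^{k-1}$. There are $c_k/g$ leaves at distance exactly $k$ from a given leaf, where $c_1=g$ and $c_k=s_k-s_{k-1}$. We will often use $c_k\ge s_k/2$.

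The coordinates $x_i=(x_i^1,\dots,x_i^H)$ of different people are independent and identically distributed. For $h\ne h'$, the *displacement* $d(x_i^h,x_i^{h'})$ may have any distribution. Given the displacement, $(x_i^h,x_i^{h'})$ is uniform among the pairs of leaves at that distance. Each single coordinate is uniform. Independent hierarchies are a special case.

Given the coordinates, different pairs of people are tied independently. A pair has at most one tie, which is of *type* $(h,k)$ with probability

$$
p_{ij}^{hk}=\frac{n\,w_{hk}}{c_k}\,\mathbf 1\bigl[d(x_i^h,x_j^h)=k\bigr],
\qquad p_{ij}=\sum_{h,k}p_{ij}^{hk}. \tag{2}
$$

Here $w$ is any probability distribution on the types with $c_k\ge n$, which ensures $p_{ij}\le1$. Averaging over $x_j$ gives $\mathrm E[p_{ij}^{hk}\mid x_i]=nw_{hk}/N$, so the mean degree is $n(1-1/N)$.

The MNL model has $H=2$ and $w_{hk}\propto e^{-\alpha k}$, and the displacement equals $y$ with probability proportional to $e^{-\beta y}$. We take $g\ge n$ in this model, as in the analytical part of Ref. [8], and we draw ties independently instead of fixing their total number.

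*Identification of Acquaintances* – Two randomly chosen strangers $i$ and $j$ exchange coordinates and then take turns. Under the *closest-first rule* of Ref. [8], the speaker names an acquaintance, other than the listener, who has not yet been mentioned. The one chosen is nearest to the listener in the distance $D(a,j)=\min_h d(x_a^h,x_j^h)$, and equal distances are resolved arbitrarily. Let $P_m$ be the probability that a common acquaintance is named within $m$ steps.

We compare this rule with arbitrary conversations. In these, both strangers know everyone's coordinates, but each knows only his or her own ties. They exchange at most $T$ bits by any interactive, possibly randomized, scheme, and the exchange determines one name. Let $P_T^*$ be the largest achievable probability that this name is a common acquaintance. We always take $T\ge m(\lceil\log_2N\rceil+1)$, which accommodates $m$ names with yes-or-no replies.

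The mean number of common acquaintances is $(N-2)(n/N)^2$. The *efficiencies*

$$
\eta_m=NP_m/n^2,\qquad \eta_T^*=NP_T^*/n^2
$$

therefore satisfy $\eta_m\le\eta_T^*\le1$.

We begin with a limitation that applies to every network with independent ties. Fix the tie probabilities and the pair $i,j$. An optimal conversation can be taken to be deterministic, by fixing its random choices at their best values. The tie $ij$ is independent of the other ties and counts as one such choice. Let $r_a$ be the probability that a third person $a$ is the final name, given that $a$ is a common acquaintance. The success probability is $\sum_ap_{ia}p_{ja}r_a$. We claim that there are numbers $u_a,v_a\ge0$ with

$$
r_a\le u_a+v_a,\qquad \sum_ap_{ia}u_a\le M,\qquad \sum_ap_{ja}v_a\le M, \tag{3}
$$

where $M=3T+3$. In particular, for any weights $0\le\tilde p_{ia}\le p_{ia}$ and $0\le\tilde p_{ja}\le p_{ja}$ that are all at most $\tau$,

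$$
\sum_a\tilde p_{ia}\,\tilde p_{ja}\,r_a\le2M\tau. \tag{4}
$$

The proof adapts the information method of Bar-Yossef *et al.* [12]. Bounds that are linear in $T$ were established for set disjointness in Ref. [13].

Let $A$ and $B$ be the sets of third persons known to $i$ and $j$, and let $\Pi$ be the transcript. Each message depends only on earlier messages and on the speaker's set. The pairs $(A,B)$ that produce a given transcript thus form a product set, so $A$ and $B$ remain independent given $\Pi$. For $a$ with $p_{ia}p_{ja}>0$, define

$$
U=\frac{\Pr(a\in A\mid\Pi)}{p_{ia}},\qquad V=\frac{\Pr(a\in B\mid\Pi)}{p_{ja}},
$$

and let $F_a$ indicate that the final name is $a$. Then $\mathrm EU=\mathrm EV=\mathrm E[UV]=1$ and $r_a=\mathrm E[UVF_a]$. For every transcript,

$$
UVF_a\le(U-1)(V-1)+3(\sqrt U-1)^2+3(\sqrt V-1)^2+3F_a. \tag{5}
$$

If $F_a=1$, this follows from $U\le2(\sqrt U-1)^2+2$ and the same bound for $V$. If $F_a=0$, it needs checking only when $U-1$ and $V-1$ have opposite signs, say $\sqrt U=1+\xi$ and $\sqrt V=1-\zeta$ with $\xi\ge0$ and $0\le\zeta\le1$. In that case

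$$
(U-1)(1-V)=(2\xi+\xi^2)\,\zeta(2-\zeta)\le4\xi\zeta+\xi^2\le3\xi^2+3\zeta^2 .
$$

The first term on the right of (5) has mean zero. Also, $\ln t\ge1-1/t$ at $t=\sqrt U$ gives $(\sqrt U-1)^2\le U\ln U-U+1$. Hence $r_a\le u_a+v_a$ with

$$
u_a=3\,\mathrm E[U\ln U]+3\,\mathrm EF_a,\qquad v_a=3\,\mathrm E[V\ln V].
$$

Now $\mathrm E[U\ln U]$ is the relative entropy of the law of $\Pi$ given $a\in A$ with respect to its unconditional law. It follows that $p_{ia}\mathrm E[U\ln U]$ is at most the mutual information $I(\mathbf 1[a\in A];\Pi)$. Because the ties are independent, these informations sum to at most $I(A;\Pi)\le T\ln2$. The same holds for $B$, and $\sum_a\mathrm EF_a\le1$. This proves (3).

One conclusion of Ref. [8] follows without assuming any geometry. Suppose that all expected degrees are at most $n$, and that the pairs with $p_{ij}>\Lambda n/N$ carry at most $\phi nN/2$ ties on average. Paths $i$–$a$–$j$ that use such a pair contribute at most $2\phi n^2/(N-1)$ to $P_T^*$, and (4) bounds the rest. Therefore

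$$
\eta_T^*\le 2M\Lambda/n+2\phi N/(N-1).
$$

A nonvanishing efficiency thus requires a finite fraction of the ties to be more probable than chance by a factor of order at least $n/T$.

We next determine which common acquaintances are found in the model (2). Condition on a specified person $a$ being tied to both strangers. By (2), the types $(h,k)$ of $ia$ and $(h',k')$ of $ja$ are then independent samples from $w$. They are also independent of $x_a$, which keeps its original law. Set

$$
y=d(x_a^h,x_a^{h'}),\qquad z=\max(k,k',y),\qquad k_-=\min(k,k'),
$$

and define the *visibility* of the path by

$$
\Gamma_m=\min\left\{\frac{s_z}{n^2},\ \frac{m\,s_z}{n\,s_{k_-}}\right\}. \tag{6}
$$

When the first ratio is large, $a$ is likely to be the only common acquaintance. When the second is large, few other names come before $a$. For all $m\ge2$ and $\varepsilon>0$, we will prove

$$
\eta_m\ge\Bigl(1-\frac2N\Bigr)\,\mathrm E\Bigl[\Bigl(1-\frac{8H}{\Gamma_m}\Bigr)_+\Bigr], \tag{7}
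$$

$$
\eta_T^*\le\Pr(\Gamma_M>\varepsilon)+(H^2+4H)\,\varepsilon, \tag{8}
$$

where $t_+=\max(t,0)$. The closest-first rule therefore finds the paths of large visibility, and no conversation gains appreciably from those of small visibility.

To prove (7), condition also on the two types and on $y$. By symmetry, suppose $k'\le k$. For each hierarchy $e$, the sequence

$$
x_i^h\to x_a^h\to x_a^{h'}\to x_j^{h'}\to x_j^e
$$

is a Markov chain, and the other coordinates of $i$ depend on it only through $x_i^h$. The first three steps are uniform jumps over distances $k$, $y$ and $k'$. All four transition matrices are doubly stochastic, since they preserve the uniform distribution. No entry of a product of such matrices exceeds the largest entry of any one factor. Thus, for every leaf $x$,

$$
\Pr(x_j^e=x\mid x_i)\le g/c_z. \tag{9}
$$

Consider any fourth person $f$. Given $x_i$ and $x_f$, summing (9) over leaves shows that $D(f,j)\le k'$ has probability at most $Hs_{k'}/c_z$. It also shows that $p_{jf}$ has mean at most $n/c_z$. Since $\mathrm E[p_{if}\mid x_i]=n/N$, the stranger $i$ has on average at most $2Hns_{k'}/s_z$ other acquaintances within distance $k'$ of $j$. Likewise, there are on average at most $2n^2/s_z$ other common acquaintances.

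We have $D(a,j)\le k'$, and $i$ has at least $\lfloor m/2\rfloor\ge m/3$ turns. The rule succeeds if fewer than $\lfloor m/2\rfloor$ other acquaintances of $i$ lie within distance $k'$ of $j$. By Markov's inequality, the probability that it succeeds and that $a$ is the only common acquaintance is at least

$$
1-\frac{6Hns_{k'}}{ms_z}-\frac{2n^2}{s_z}\ge1-\frac{8H}{\Gamma_m}.
$$

These events are disjoint for the $N-2$ choices of $a$, each of whom is a common acquaintance with probability $(n/N)^2$. This gives (7).

To prove (8), write $P_T^*$ as the mean over coordinates of $\sum p_{ia}^{hk}p_{ja}^{h'k'}r_a$, summed over $a$ and both types. Every nonzero term has $d(x_i^h,x_j^{h'})\le z$. For fixed $h,h'$, the leaves $x_i^h$ and $x_j^{h'}$ share a group of size at most $t$ with probability at most $t/N$. Every term belongs to at least one of three families.

1. The terms with $\Gamma_M>\varepsilon$ contribute at most $(n^2/N)\Pr(\Gamma_M>\varepsilon)$, because $r_a\le1$.

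2. The terms with $s_z\le\varepsilon n^2$ sum to at most 1, being part of a probability. They all vanish outside an event of probability at most $H^2\varepsilon n^2/N$.

3. In the terms with $s_z\le\varepsilon ns_{k_-}/M$, replace $r_a$ by $u_a+v_a$. For fixed $(h',k')$, the part containing $u_a$ is at most $Mnw_{h'k'}/c_{k'}$ by (3). It vanishes outside an event of probability at most $H\varepsilon ns_{k'}/(MN)$. Summing over $(h',k')$ gives at most $2H\varepsilon n^2/N$. The part containing $v_a$ obeys the same bound.

Adding these contributions proves (8).

*Optimal Networks* – The upper bound in (1) holds well beyond regular trees. Consider any network whose ties are independent given the positions, with expected degrees $n_a=\sum_ip_{ia}$. We say that it has $H$ *social dimensions* if there are symmetric functions $S_1,\dots,S_H$ of pairs of people, with values in $(0,N]$, and a constant $\kappa\ge1$ such that:

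(i) $p_{ij}\le\kappa n/\min_hS_h(i,j)$;

(ii) for every $h$ and $t$, a random pair $i,j$ has probability at most $\kappa t/N$ of admitting a third person $a$ with $S_h(i,a)\le t$ and $S_h(j,a)\le t$;

(iii) $\mathrm E\sum_an_a^2\le(1+o(1))Nn^2$.

Here $S_h(i,j)$ plays the role of the size of the smallest group containing $i$ and $j$ in dimension $h$. No assumption is made about correlations between dimensions, and degrees may be heterogeneous.

The model (2) qualifies with $\kappa=2$, since $c_k\ge s_k/2$ and $\mathrm En_a^2\le n^2+n$. So does any model in which the hierarchies generate ties independently, with distance-dependent probabilities, and $n$ is the root-mean-square expected degree. Indeed, each hierarchy's tie probability at level $k$ must then be $O(n/c_k)$. This covers saturated groups with $n>g$. A periodic lattice with tie probability decreasing in distance qualifies with $H=1$, taking $S_1(i,j)$ to be the number of sites no farther from $i$ than $j$ is.

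We can now state (1) precisely. Fix an integer $L\ge1$ and let $N\to\infty$ with $2\le m\le n$ and

$$
n^2(n/m)^{L-1}\ll N\ll n^2(n/T)^L, \tag{10}
$$

where $\ll$ means that the ratio tends to zero. *Every network with $H$ social dimensions has $\limsup\eta_T^*\le HL/(HL+1)$. Moreover, there is a network of the form (2) with $\eta_m\to HL/(HL+1)$.* Under the assumptions of (1), condition (10) holds for any $T=N^{\mu+o(1)}$.

For the upper bound, put $Q=HL+1$ and

$$
\omega=\frac Mn\Bigl(\frac N{n^2}\Bigr)^{1/L},\qquad
\varepsilon=\sqrt\omega,\qquad
R=\Bigl(\frac N{\varepsilon n^2}\Bigr)^{1/L}.
$$

By (10), $\omega\to0$, so eventually $MR/n=\omega\varepsilon^{-1/L}\le\sqrt\omega$. Define the thresholds $t_q=\varepsilon n^2R^q$ for $0\le q\le L$, so that $t_L=N$.

We sort pairs of people into $Q$ classes. For each pair, choose a dimension $h$ that minimizes $S_h$. If $S_h>t_{L-1}$, place the pair in a single *top* class. Otherwise place it in class $(h,q)$, where $q\in\{0,\dots,L-1\}$ is the smallest index with $S_h\le t_q$.

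Paths $i$–$a$–$j$ whose two ties are in the same class contribute little. Class $(h,0)$ contributes at most $\kappa\varepsilon n^2/N$ to $P_T^*$, by (ii). Now take a class with $q\ge1$, counting the top class as $q=L$. Its tie probabilities are at most $\kappa n/t_{q-1}$, by (i). By (4), it contributes at most $2M\kappa n/t_{q-1}$ for any given strangers. This contribution is nonzero with probability at most $\kappa t_q/N$, by (ii) for $q<L$ and trivially for $q=L$. Its mean is therefore at most $2\kappa^2MnR/N$. Altogether, paths within a class add $O(\sqrt\omega)$ to $\eta_T^*$.

For the other paths we use $r_a\le1$. Let $n_{aC}$ be the part of $n_a$ that comes from class $C$. The sum of $p_{ia}p_{ja}$ over ordered pairs $i,j$, with $ia$ and $ja$ in different classes, is

$$
n_a^2-\sum_Cn_{aC}^2=\Bigl(1-\frac1Q\Bigr)n_a^2-\sum_C\Bigl(n_{aC}-\frac{n_a}Q\Bigr)^2. \tag{11}
$$

This is the quadratic optimization familiar from the Motzkin–Straus proof of Turán's theorem [14]. Summing over $a$, dividing by $N(N-1)$ and using (iii), we obtain

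$$
\eta_T^*\le1-\frac1Q-\frac1{Nn^2}\,\mathrm E\sum_{a,C}\Bigl(n_{aC}-\frac{n_a}Q\Bigr)^2+o(1). \tag{12}
$$

This proves the upper bound. It also shows that every network attaining it must divide people's ties equally among the $Q$ classes, in mean square. Short and long ties must both be present, in prescribed proportions.

To attain the bound, take independent hierarchies with $g=O(n)$. We place ties at a few widely separated scales, as is done in the routing tables of Ref. [15]. Define $\lambda$ by $N=n^2(n/m)^{L-1}\lambda^L$, so that $\lambda\to\infty$ by (10). Set

$$
\sigma_0=2n,\qquad \sigma_q=n^2(n/m)^{q-1}\lambda^q\quad(1\le q\le L).
$$

Then $\sigma_L=N$, $\sigma_1=\lambda n^2$, and $\sigma_{q+1}/\sigma_q\ge\lambda n/m$. Let $k_q$ be the lowest level with $s_{k_q}\ge\sigma_q$. Its size is within a constant factor of $\sigma_q$, and $c_{k_q}\ge n$. Give weight $1/Q$ to each of the $HL$ types $(h,k_q)$ with $q<L$, and to the type $(1,l)$.

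The two ties of a path have different types with probability $1-1/Q$. If these types belong to the same hierarchy, they lie in different layers, and both ratios in (6) are at least of order $\lambda$. If they belong to different hierarchies, then $s_{k_-}=O(\sigma_{L-1})$, because only one type lies at level $l$. Independence gives $s_z\ge s_y\ge N/\sqrt\lambda$ with probability at least $1-\lambda^{-1/2}$, and both ratios are then at least of order $\sqrt\lambda$. Hence (7) gives $\liminf\eta_m\ge1-1/Q$. Together with (12), this completes the proof of (1).

For short conversations ($\mu=0$), we have $L=\lceil1/\nu\rceil-2$. The optimal efficiency is then a staircase function of $\ln N/\ln n$. In the layered network, one name from each stranger does asymptotically as well as any conversation of $N^{o(1)}$ bits in any network with $H$ social dimensions.

*Scaling in the Correlated Model* – We now return to the MNL model, with fixed $\alpha,\beta\ge-\ln b$. Let $n=N^{\nu+o(1)}$ with $\nu>0$, let $m\ge2$ and $T=N^{o(1)}$, and suppose that

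$$
\ln n/\ln(N/g)\to\delta\in(0,1).
$$

Then both $\eta_m$ and $\eta_T^*$ behave as in Table I.

**TABLE I.** Limiting efficiency of the MNL model, or its rate of decay where the limit is zero. Here $\theta=-\alpha/\ln b$ and $\psi=\min(\alpha,\beta)/\ln b$.

| | $\beta<0$ | $\beta=0$ | $\beta>0$ |
|---|---|---|---|
| $\alpha<0$ | $n^{-\theta+o(1)}$ | $n^{-\theta+o(1)}$ | $n^{-\theta+o(1)}$ |
| $\alpha=0$ | $1-\delta$ | $(1-\delta)^2(1+\delta/2)$ | $(1-\delta)^2$ |
| $\alpha>0$ | $1/2$ | $(1-\delta)/2$ | $n^{-\psi/(1+\psi)+o(1)}$ |

To derive the limits, note that $s_{k_-}\ge g\ge n$ implies

$$
b^{z-k_-}/n\le\Gamma_m\le\Gamma_M\le M\,b^{z-k_-}/n. \tag{13}
$$

Here $n=b^{(\delta+o(1))l}$ and $M=b^{o(l)}$. Suppose that $(z-k_-)/l$ has a limiting law with no atom at $\delta$. By (7) and (8), both efficiencies then converge to the mass of this law above $\delta$.

In the MNL model, $k/l$ converges in law to a variable $X$. It equals 1 for $\alpha<0$, is uniform on $[0,1]$ for $\alpha=0$, and equals 0 for $\alpha>0$. Let $X'$ be an independent copy. Let $Y$ be the analogous limit for the displacement, which is governed by $\beta$ and is independent of $X$ and $X'$. The two ties belong to the same hierarchy with probability $1/2$, and there is no atom at $\delta$. The limiting efficiency is therefore

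$$
\tfrac12\Pr\bigl(|X-X'|>\delta\bigr)+\tfrac12\Pr\bigl(\max(X,X',Y)-\min(X,X')>\delta\bigr). \tag{14}
$$

For $\alpha>0$, this equals $\frac12\Pr(Y>\delta)$. For $\alpha=0$, the first probability is $(1-\delta)^2$. The second is $1-\delta^2$ if $Y=1$, and $(1-\delta)^2$ if $Y=0$. If $Y$ is uniform, integration over $x=\min(X,X')$ shows that it is

$$
(1-\delta)^2+\int_0^{1-\delta}2\delta\,(1-\delta-x)\,dx=(1-\delta)^2(1+\delta).
$$

This gives the five positive entries.

For $\alpha<0$, the weight of level $k$ is of order $(s_k/N)^\theta$, with $0<\theta\le1$. Paths that use a level with $s_k<N/n$ contribute $O(n^{-\theta})$ to $\eta_T^*$. The other types give any pair a total tie probability $O(n^{2-\theta}/N)$, so they contribute $O(Mn^{-\theta})$ by (4). Conversely, consider paths with $k=l$ and with $k'$ the highest level such that $s_{k'}\le N/(32n)$. This level exists for large $N$ because $\delta<1$. These paths have probability of order $n^{-\theta}$ and visibility at least 32, so (7) gives the matching lower bound.

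For $\alpha,\beta>0$, we have $\Pr(s_z/g>t)=O(t^{-\psi})$. Equations (8) and (13) give

$$
\eta_T^*=O\bigl((\varepsilon n/M)^{-\psi}+\varepsilon\bigr),
$$

and the choice $\varepsilon=n^{-\psi/(1+\psi)}$ yields the stated upper bound.

The matching lower bound needs a finer count than (7). Let $z_0$ be the lowest level for which $t=s_{z_0}/g$ is at least $Kn^{1/(1+\psi)}$, where $K$ is a large constant. This level also exists because $\delta<1$. Given a common acquaintance $a$, consider the event that:

- $h\ne h'$ and $k'=1$;
- each stranger occupies the same leaf in both hierarchies;
- $(k,y)=(z_0,1)$ if $\alpha\le\beta$, and $(k,y)=(1,z_0)$ otherwise.

This event has probability of order $t^{-\psi}$. On it, $D(a,j)=1$, and the leaf of $j$ is uniform among the leaves at distance $z_0$ from that of $i$. There are at least $t/2$ such leaves.

Another acquaintance of $i$ can occupy one of them only if its tie level or its displacement is at least $z_0$. There are on average $O(nt^{-\psi})$ such acquaintances, and each occupies at most two leaves. The mean number that share a leaf with $j$ is thus $O(nt^{-1-\psi})$, which is below $1/2$ for large $K$. With conditional probability at least $1/2$, then, $a$ is the unique acquaintance of $i$ closest to $j$, and identification succeeds within two steps. These events are disjoint for different $a$. Hence $\eta_m$ is at least of order $t^{-\psi}$, which completes Table I.

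Along the line $\alpha=\beta$ studied in Ref. [8], the table confirms the intermediate maximum and locates it at $\alpha=0$. This is also Kleinberg's critical value for search in hierarchies [4]. At fixed $\alpha\ge0$, however, the limit *decreases* as $\beta$ passes from negative to zero to positive. The reason is not specific to exponential distributions. The difference $z-k_-$ is nondecreasing in the displacement, and independent hierarchies already give the largest possible value, $y/l\to1$.

The table also lies strictly below the optimum. Since $g\ge n$, we have $\delta\ge\nu/(1-\nu)\ge1/(L+1)$, with $L=\lceil1/\nu\rceil-2$. Every limit is therefore at most $L/(L+1)$, whereas two layered hierarchies achieve $2L/(2L+1)$. For example, let $g=n$ and $N=n^{5/2}$, which is nearly the relation between the values $N=10^6$ and $n=250$ used in Ref. [8]. The limiting efficiency is $4/27$ at the peak on $\alpha=\beta$, at most $1/2$ anywhere in the $\alpha\beta$-plane, and $2/3$ in the optimal network.

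*Conclusions* – We have found the largest asymptotic probability of identifying a common acquaintance, over all conversations and all networks with $H$ social dimensions. A mutual acquaintance is easy to find when the two ties leading to that person differ greatly in scale or belong to unrelated hierarchies. There are $HL+1$ distinguishable kinds of ties, and the best networks use them equally. Correlation between ties and positions is indispensable, as argued in Ref. [8]. Correlation between hierarchies is not, and in the MNL model it can only lower the limiting efficiency.

These limits need not be numerically accurate for a community of moderate size, and we have not determined the crossover between successive steps of the staircase. We have treated true common acquaintances, and not the weaker event of Ref. [8] in which two acquaintances merely share a group. Multiplicative tie rules [10], which reward closeness in several dimensions at once, obey (3) but may violate condition (i). Their optimum remains open.

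---

[1] S. Milgram, Psychol. Today **2**, 60 (1967).

[2] I. de Sola Pool and M. Kochen, Social Networks **1**, 5 (1978).

[3] D. J. Watts and S. H. Strogatz, Nature (London) **393**, 440 (1998).

[4] J. M. Kleinberg, Nature (London) **406**, 845 (2000); "Small-world phenomena and the dynamics of information," in *Advances in Neural Information Processing Systems 14* (MIT Press, 2002).

[5] D. J. Watts, P. S. Dodds, and M. E. J. Newman, Science **296**, 1302 (2002).

[6] L. A. Adamic and E. Adar, Social Networks **27**, 187 (2005).

[7] K. Bringmann, R. Keusch, J. Lengler, Y. Maus, and A. Molla, arXiv:1612.05539.

[8] A. E. Motter, T. Nishikawa, and Y.-C. Lai, Phys. Rev. E **68**, 036105 (2003).

[9] D. Centola, Am. J. Sociol. **120**, 1295 (2015).

[10] S. Martin-Gutierrez, M. N. Cartier van Dissel, and F. Karimi, arXiv:2406.17043.

[11] L. Babai, P. Frankl, and J. Simon, in *Proc. 27th FOCS* (1986); R. C. Bottesch, D. Gavinsky, and H. Klauck, arXiv:1508.05189; Z. Hunter, A. Milojević, B. Sudakov, and I. Tomon, arXiv:2603.19490.

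[12] Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar, J. Comput. Syst. Sci. **68**, 702 (2004).

[13] M. Braverman and A. Moitra, ECCC Report TR12-131; see also G. Braun and S. Pokutta, ECCC Report TR13-056.

[14] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).

[15] C. G. Plaxton, R. Rajaraman, and A. W. Richa, in *Proc. 9th SPAA* (1997).
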